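# Homogeneous torsion-free hyperbolic groups: a shorter proof and a corrected criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dente-Byron and Perin stated a criterion, in terms of JSJ decompositions, for a torsion-free hyperbolic group to be homogeneous. We show that the statement needs correcting, and we give a short proof of the corrected criterion in full generality.

## 1. Introduction

Sela's work on Tarski's problem [Se] ties the first-order theory of a torsion-free hyperbolic group to its cyclic splittings. It led to Perin's description of elementary subgroups [Pe], to the homogeneity of free groups [PS, OH], and to the theory of towers of Guirardel, Levitt and Sklinos [GLS].

The *type* of a finite tuple in a group is the set of first-order formulas it satisfies. The group is *homogeneous* if any two tuples of the same type differ by an automorphism.

Let $G=G_1*\dots*G_s*F_t$ be the Grushko decomposition of a torsion-free hyperbolic group, and let $\Lambda$ be the disjoint union of the JSJ decompositions $\Lambda_i$ of the $G_i$. Roughly, a set $V$ of surfaces of $\Lambda$ *floor-retracts* if these surfaces can be mapped, with non-abelian image, into the components of $\Lambda-V$ (see Section 2). We identify a component with its fundamental group.

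The main theorem of Dente-Byron and Perin [DP] asserts that $G$ is homogeneous exactly when no proper subsurface floor-retracts, components acquire no new splittings, and isomorphisms between components extend to $G$. **As stated, this is false in both directions.** The following examples are verified in Section 7. In them, $M,M_1,M_2$ are pairwise non-isomorphic closed hyperbolic 3-manifold groups with trivial outer automorphism group [BL], and $m,m_1,m_2$ generate maximal cyclic subgroups of them.

**Example 1.1.** The one-ended group $\langle a,b,z,x,y\mid [a,b]^2z^4=x^2y^2\rangle$ satisfies the conditions of [DP]. The elements $a$ and $z$ have the same type but lie in different orbits.

**Example 1.2.** Let $L=\langle M_1,M_2,x,y\mid m_1^2m_2^2=x^2y^2\rangle$. Then $L*L$ is homogeneous and $L*L*\mathbb Z$ is not. The conditions of [DP] do not depend on $t$, so they cannot separate these groups.

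**Example 1.3.** The group $\langle M,g,x,y\mid [m,g]=x^2y^2\rangle$ is homogeneous, although a proper subsurface floor-retracts.

Our main result, Theorem 7.1, states that $G$ is homogeneous if and only if it is the orientable genus two surface group or satisfies the following conditions.

- **(C1)** No proper subsurface of a surface of $\Lambda$ floor-retracts, except possibly the complement of a Möbius band in a twice-punctured Klein bottle.
- **(C2)** Let $V$ floor-retract and let $B$ be a component of $\Lambda-V$. Then either $B$ is cyclic; or $B=F(a,b)$ and the edge groups joining it to $V$ are conjugate into $\langle[a,b]\rangle$; or $B$ is one-ended and these edge groups are elliptic in every splitting of $B$ over a maximal cyclic subgroup.
- **(C3)** Let $V,W$ floor-retract. Let $B_1,\dots,B_k$ be distinct components of $\Lambda-V$ and $B'_1,\dots,B'_k$ distinct components of $\Lambda-W$, each family meeting at least $k-t$ of the $\Lambda_i$. Given isomorphisms $\phi_j:B_j\to B'_j$, some automorphism of $G$ agrees with each $\phi_j$ up to conjugation.
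- **(C4)** If a floor of some $G_i$ has a free bottom group, then $G=G_i$, and the primitive elements of all such bottom groups lie in one $\mathrm{Aut}(G)$-orbit.

Under (C1), the groups in (C4) are the free components and the groups of the exceptional Möbius bands. Outside the situations listed in Remark 7.2, this is the criterion of [DP].

We take as given JSJ theory, Sela's elementary embedding theorem, and two consequences of the shortening argument. All three are also inputs of [DP]. We do not use the theorem on relative cores of [DP, GLS], nor Perin's theorems on preretractions. The savings come from four places.

- Canonicity of a relative JSJ decomposition replaces the growth estimates and the counting of simple curves (Proposition 4.4).
- A mod 2 homology argument places floors in the free factors (Lemma 2.5).
- A rank count and a collapse of triangles produce floors (Lemma 2.4).
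- The first-order argument concerns a single free factor (Proposition 3.5), so factor injective maps are not needed, and one floor replaces a tower.

The three obstructions are due to [DP], as are Lemma 4.3 and the idea of the surgery in Proposition 4.5. Boundary maps and the statement of Lemma 2.4 come from [Pe, GLS]. Versions of Lemma 2.5 and Corollary 3.2 appear in [DP, GLS], and so do Klein bottle groups like those above. Lemma 3.4 is a variant of a result of [Pe], and the formula in Proposition 3.5 follows [PS]. Lemma 5.2 is a case of Sela's uniqueness of cores.

## 2. Floors and JSJ decompositions

Groups called $A,G,H,R,U$ are torsion-free hyperbolic, and free groups are finitely generated. We write $S_{g,b}$ and $N_{g,b}$ for the orientable and non-orientable surfaces of genus $g$ with $b$ boundary components. A simple closed curve is *essential* if it is two-sided and cuts off no disc, annulus or Möbius band. A surface with boundary is *large* if it is $S_{1,1}$ or has $\chi\le-2$. Subsurfaces are connected, $\pi_1$-injective, and considered up to isotopy.

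### 2.1 Floors

A *surface splitting* $\Delta$ of $H$ is a finite graph of groups which is bipartite between *bottom* vertices and *surface* vertices. A surface vertex carries the group $Q=\pi_1\Sigma$ of a large surface, and has one edge for each boundary component, carrying its group. The trivial splitting, with no surface, is allowed.

Bottom groups are quasiconvex, hence hyperbolic. The boundary subgroups of $Q$ form a malnormal family, so a non-trivial element fixes at most one bottom vertex of the tree. In particular bottom groups are malnormal. Let $P(\Delta)$ be their abstract free product.

Suppose the boundary subgroups of $Q$ are embedded in some group. A *boundary map* is a morphism from $Q$ to this group which agrees with each of the embeddings up to conjugation. It is *non-abelian* if its image is.

**Definition 2.1.** A surface splitting $\Delta$ is a *floor* if each surface group has a non-abelian boundary map to $P(\Delta)*\mathbb Z$.

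These maps assemble into a morphism $\rho:H\to P(\Delta)*\mathbb Z$ which is a conjugation on each bottom group. The definition is equivalent to that of [DP] (Remark 7.2).

**Lemma 2.2.** *Let $Q=\pi_1\Sigma$ with $\partial\Sigma\neq\emptyset$.*

(a) *Let $p$ map $Q$ to a free product of torsion-free groups, embedding each boundary subgroup in a conjugate of a factor. Then $p$ kills a system of disjoint essential curves, possibly empty, whose complementary pieces map into conjugates of factors.*

(b) *If a boundary map $q:Q\to A$ kills an essential curve, there is a non-abelian boundary map $Q\to A*\mathbb Z$ whose image is not conjugate into $A$.*

(c) *If the boundary subgroups are embedded in $A$ and there is a non-abelian boundary map to $A*R$, then there is one to $A*\mathbb Z$.*

*Proof.* (a) Join classifying spaces of the factors by edges. Represent $p$ by a map transverse to the midpoints of these edges, and take the preimage of the midpoints. A disc or Möbius band bounded by one of these curves has trivial image, so it can be merged with the adjacent piece.

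(b) Let $\tau$ generate $\mathbb Z$. If the curve is non-separating, multiply the image of the stable letter by $\tau$. If both of its sides meet $\partial\Sigma$, conjugate one side by $\tau$. Otherwise one side caps off to a closed surface other than the sphere or the projective plane, and we map that side onto $\langle\tau\rangle$. In each case the image contains a non-trivial element of $A$ and an element outside $A$. Malnormality of $A$ gives the result.

(c) If the image is conjugate into $A$, we are done. Otherwise the map kills an essential curve by (a). Project to $A$ and apply (b). ∎

**Remark 2.3.** The following operations turn floors into floors.

(i) Passing from $H$ to $H*R$ by adding $R$ to a bottom group.

(ii) Collapsing the edges at some of the surfaces. If $\Delta'$ is the result, then $P(\Delta)*\mathbb Z$ embeds in $P(\Delta')*F$ by conjugating its factors by distinct basis elements of a free group $F$, and Lemma 2.2(c) applies.

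(iii) Absorbing into a surface a Möbius band which carries a bottom group, provided some boundary remains. Restrict $\rho$ and apply Lemma 2.2(c).

We realize a surface splitting by an aspherical complex $X$. It consists of classifying spaces of the bottom groups and a copy $\Sigma^*$ of each surface $\Sigma$, joined by mapping cylinders.

**Lemma 2.4.** *Let $\Delta$ be a surface splitting of $H$ with a single surface $\Sigma$, and let $p:Q\to H*R$ be a non-abelian boundary map. Then $p$ is an isomorphism onto a conjugate of $Q$, or $\Delta$ is a floor. In particular, $\Delta$ is a floor if some boundary map $Q\to H$ kills an essential curve.*

*Proof.* By adding $R$ to a bottom group and using Lemma 2.2(c), we may assume $R=1$. Represent $p$ by a map $\Sigma\to X$ sending $\partial\Sigma$ to the bottom spaces. Make it transverse to $\partial\Sigma^*$, with no null-homotopic curve in the preimage. Then every component $Y$ of the preimage of $\Sigma^*$ has $\chi(Y)\ge\chi(\Sigma)$.

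Suppose some $\pi_1Y$ has image of finite index $d$ in $\pi_1\Sigma^*$. Comparing ranks gives $1-\chi(Y)\ge1-d\chi(\Sigma)$. Hence $d=1$ and $\chi(Y)=\chi(\Sigma)$, and $\pi_1Y\to\pi_1\Sigma^*$ is an isomorphism because free groups are Hopfian. Distinct boundary curves of $Y$ therefore map to distinct boundary curves of $\Sigma^*$. The complement of $Y$ consists of annuli and Möbius bands. Since $Y$ has no more boundary curves than $\Sigma$, it consists only of collars. So $\pi_1Y=Q$ and the first alternative holds.

Otherwise each $Y$ lifts to a connected infinite cover of $\Sigma^*$. Triangulate $\Sigma^*$ and lift the triangulation. A finite non-empty set of triangles of the cover always contains one which is adjacent to a triangle outside the set. Collapsing such triangles one at a time pushes $Y$ into the 1-skeleton, relative to $\partial Y$.

Thus we can homotope $\Sigma\to X$, relative to $\partial\Sigma$, off the open triangles of $\Sigma^*$. The remaining space has fundamental group $P(\Delta)*F$ with $F$ free. So $p$ lifts to a non-abelian boundary map into this group, and Lemma 2.2(c) applies.

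The last assertion now follows from Lemma 2.2(b). ∎

**Lemma 2.5.** *Let $\Delta$ be a floor of $G=G_1*\dots*G_s*F_t$.*

(a) *There are at most $\dim H_2(G;\mathbb Z/2)$ surfaces, and each surface group is conjugate into some $G_i$. In particular free groups have only the trivial floor.*

(b) *Refine each bottom vertex by a Grushko decomposition relative to its incident edge groups. The result consists of one floor of each $G_i$, together with edges, and possibly vertices, carrying the trivial group.*

*Proof.* (a) Use coefficients in $\mathbb Z/2$. The boundary of each surface is null-homologous in $P(\Delta)*\mathbb Z$, hence in the union of the bottom spaces. By the exact sequence of the pair, $H_2(G)=H_2(X)$ maps onto $\bigoplus H_2(\Sigma^*,\partial\Sigma^*)$. This gives the bound.

Fix $\Sigma$. As $H_2(G)=\bigoplus H_2(G_i)$, some $H_2(G_i)$ maps non-trivially to $H_2(\Sigma^*,\partial\Sigma^*)$. This map factors through the relative homology of the preimage of $\Sigma^*$ in the cover of $X$ associated to $G_i$. So this preimage has a compact component. Hence a conjugate of $G_i$ contains a finite index subgroup of $Q$, and by malnormality it contains $Q$.

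(b) Delete the edges with trivial group, and consider a component with non-trivial group. This group is a free factor of $G$. Its surface groups are elliptic in a Grushko tree of $G$ by (a). So are its edge groups, and therefore its other vertex groups. Since its edge groups are non-trivial, the whole group is elliptic, so it is a conjugate of some $G_i$. Each $G_i$ occurs once by uniqueness of Grushko decompositions, and the component is a floor by Lemma 2.2(c). ∎

### 2.2 JSJ decompositions

**Theorem 2.6** ([Bo], [GL]). *Let $H$ be non-cyclic and freely indecomposable relative to a finitely generated subgroup $C$, possibly trivial. There is a splitting $\mathrm{JSJ}(H,C)$ with the following properties.*

(J1) *Its tree is bipartite between vertices with maximal cyclic stabilizer and vertices with non-abelian stabilizer. Edge stabilizers are infinite cyclic, and two edges fixed by the same non-trivial element share a cyclic vertex. Certain non-abelian vertices are surface vertices as in 2.1, except that $\mathrm{JSJ}(H,1)$ is a single closed surface when $H$ is a closed surface group. If $C\ne1$, it fixes a non-surface vertex.*

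(J2) *The tree is invariant under the automorphisms preserving $C$. Hence an element fixing an edge has finitely many images under them, up to conjugacy.*

(J3) *In a floor of $H$ with $C$ in a bottom group, the surfaces are disjoint subsurfaces of JSJ surfaces. The floor is obtained from $\mathrm{JSJ}(H,C)$ by cutting along their boundaries and collapsing the edges not adjacent to them.*

This is the canonical tree of [GL, Theorem 9.18], with the usual adjustments. Once-punctured Klein bottles are cut along their unique essential curve. Surfaces with boundary which are not large do not count as surface vertices. A cyclic vertex is added if $C$ lies in a boundary subgroup carrying no edge.

Property (J3) is the standard enclosing property. To see it, cut the JSJ surfaces along the curves dual to their actions on the tree of the floor, so that all vertex groups become elliptic in that tree. A surface group of the floor is elliptic in the JSJ tree [GL, Theorem 5.27] and is not rigid, so it is the group of one of the pieces. The other vertex groups fix bottom vertices, and adjacent ones fix the same bottom vertex because they share a non-trivial element.

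Put $\Lambda_i=\mathrm{JSJ}(G_i,1)$. A subsurface, or a possibly empty set $V$ of surfaces with boundary, *floor-retracts* if cutting and collapsing as in (J3) gives a floor of each $G_i$. For a set $V$, the bottom groups are the components of $\Lambda-V$.

## 3. Elementary submodels and types

**Theorem 3.1** (Sela [Se, Theorem 7.6], as formulated in [GLS]). *A non-abelian subgroup $A\le H$ is elementarily embedded in $H$ in each of the following cases:*

- *$H=A*F$ with $F$ free;*
- *$A$ is the only bottom group of a surface splitting of $H$, and some retraction $H\to A$ is non-abelian on each surface group.*

**Corollary 3.2.** *Let $\Delta$ be a floor of a non-abelian group $H$. There are a free group $F$ and an elementary embedding $P(\Delta)*\mathbb Z\to H*F$ which is a conjugation on each bottom group. Hence a tuple in a bottom group has the same type in $H$ as in $P(\Delta)*F'$, for any free group $F'\ne1$.*

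*Proof.* Join one bottom vertex to every bottom vertex, itself included, by an edge with trivial group, and collapse the new edges. This gives a surface splitting of some $H*F$ whose only bottom group is $P(\Delta)*\mathbb Z$. The boundary maps define a retraction onto it. Both assertions follow from Theorem 3.1. ∎

The next statement collects the consequences of the shortening argument of Rips and Sela that we need.

**Theorem 3.3** ([PS, Theorems 4.2 and 4.4]). *Let $U$ be non-cyclic and freely indecomposable relative to a finitely generated subgroup $C\ne1$.*

(a) *An injective endomorphism of $U$ fixing $C$ pointwise is an automorphism.*

(b) *Given a morphism $C\to H$, there is a finite set $\Omega\subset U\setminus\{1\}$ with the following property. For each non-injective extension $h:U\to H$ there is a modular automorphism $\sigma$, relative to $C$, such that $h\sigma$ kills an element of $\Omega$.*

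Such a $\sigma$ is a conjugation on each non-surface vertex group of $\mathrm{JSJ}(U,C)$, and maps each surface group onto a conjugate of itself [PS, Section 3]. The adjustments above preserve this property, since twists about curves bounding Möbius bands are inner.

**Lemma 3.4.** *An endomorphism $f$ of $U$ which maps each vertex group of $\mathrm{JSJ}(U,C)$ isomorphically onto a conjugate of itself is injective.*

*Proof.* Write $U_v$ for the stabilizer of $v$. By (J1), $f(U_v)$ is the stabilizer of a unique vertex $\bar f(v)$ in the orbit of $v$, and the $f$-equivariant map $\bar f$ sends edges to edges. It suffices to show that $\bar f$ is locally injective. It is then injective, so $\ker f$ lies in a vertex group and is trivial.

At a non-abelian vertex $w$, distinct edge groups intersect trivially and $f$ is injective on $U_w$. So $\bar f$ is injective on the edges at $w$. Since $f(U_w)=U_{\bar f(w)}$, it follows that $\bar f$ is injective on orbits of edges.

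Now let $e=vw$ and $e'$ be edges at a cyclic vertex $v$ with the same image. Then $e'=ge$ with $g\in U_v$, and $f(g)=f(g_1)$ for some $g_1\in U_w$. Some power $g^n$, with $n\ge1$, lies in $U_w$, so $g^n=g_1^n$. Roots are unique in $U$, so $g=g_1$ and $e'=e$. ∎

Let $u$ be a non-trivial tuple of $U$. Call $(U,u)$ *minimal* if $U$ is freely indecomposable relative to $\langle u\rangle$ and no non-trivial floor of $U$ has $u$ in a bottom group.

**Proposition 3.5.** *Let $(U,u)$ and $(U',u')$ be minimal. If the type of $u$ in $U*R$ equals the type of $u'$ in $U'*R'$, then some isomorphism $U\to U'$ sends $u$ to $u'$.*

*Proof.* It is enough to find an embedding $U\to U'*R'$ sending $u$ to $u'$. Indeed its image lies in $U'$ by relative indecomposability. By symmetry there is also an embedding $U'\to U$, and Theorem 3.3(a), which is obvious for cyclic groups, concludes.

If $U$ is cyclic, the embedding exists because $u'$ has the same roots as $u$. So assume it is not. Take $\Omega$ from Theorem 3.3(b) for the map $u\mapsto u'\in U'*R'$. Say that $h'$ is *related* to a morphism $h$ defined on $U$ if it agrees with $h$ up to conjugation on each non-surface vertex group of $\mathrm{JSJ}(U,\langle u\rangle)$ and is non-abelian on each surface group. Consider the statement $\theta(x)$:

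> There is a morphism $h$ defined on $U$, non-abelian on each surface group, with $h(u)=x$, such that no morphism related to $h$ kills an element of $\Omega$.

It is first-order, since $U$ is finitely presented and its vertex groups are finitely generated.

The inclusion witnesses $\theta(u)$ in $U*R$. Indeed, let $h'$ be related to the inclusion. On each surface group $Q$ it is a non-abelian boundary map. The splitting of $U$ which retains only this surface is not a floor, by minimality. By Lemma 2.4, $h'$ maps $Q$ isomorphically onto a conjugate. Composing with the projection to $U$ and applying Lemma 3.4, we see that $h'$ is injective.

Hence $\theta(u')$ holds in $U'*R'$, with some witness $h$. Each $h\sigma$ with $\sigma$ modular is related to $h$, so $h$ is injective by the choice of $\Omega$. ∎

## 4. Obstructions to homogeneity: free groups, new splittings and subsurfaces

In this section $G$ is non-abelian and homogeneous.

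**Lemma 4.1.** *If $B$ is a bottom group of a floor of $G$ or of some $G_i$, every automorphism of $B$ extends to $G$.*

*Proof.* By Remark 2.3(i), $B$ is a free factor of a bottom group of a floor $\Delta$ of $G$. A generating tuple of $B$ and its image have the same type in $P(\Delta)*\mathbb Z$, hence in $G$ by Corollary 3.2. ∎

**Proposition 4.2.** *Condition (C4) holds.*

*Proof.* Let $d$ be primitive in a free bottom group $D$ of a floor of $G_i$, and write $G=G_i*R$. If $1\ne r\in R$, some automorphism of the bottom group $D*R$ sends $d$ to $dr$. It cannot extend to $G$, since $dr$ is not conjugate into any $G_j$. So $R=1$.

Now $D*\langle\tau\rangle$ is a bottom group of a floor of $G*\langle\tau\rangle$, and it has an automorphism exchanging $d$ and $\tau$. By Corollary 3.2 and Theorem 3.1, the type of $d$ in $G$ equals the type of $\tau$ in $G*\langle\tau\rangle$. This does not depend on $d$ or $D$. ∎

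**Lemma 4.3.** *Let $B$ be a non-cyclic torsion-free hyperbolic group, and suppose the $\mathrm{Aut}(B)$-orbit of $z$ meets finitely many conjugacy classes. If $B=F(a,b)$, then $z$ is conjugate into $\langle[a,b]\rangle$. Otherwise $z$ is elliptic in every splitting of $B$ over a trivial or maximal cyclic subgroup.*

*Proof.* We use a standard consequence of the local-to-global principle for quasigeodesics. If $\langle c\rangle$ is maximal cyclic and $g_1,\dots,g_k\notin\langle c\rangle$, then the stable length of
$$g_1c^{\pm n}g_2c^{\pm n}\cdots g_kc^{\pm n}$$
tends to infinity with $n$.

Suppose $z$ is hyperbolic in a one-edge splitting over a maximal cyclic subgroup $\langle c\rangle$. Writing $z$ in cyclically reduced form shows that its image under the $n$-th power of the Dehn twist is conjugate to such a word. This contradicts the hypothesis.

If $B=F(a,b)$, view it as $\pi_1S_{1,1}$. A non-peripheral element crosses an essential curve, so the previous paragraph applies to it.

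If $B\not\cong F_2$ and $z$ is hyperbolic in a free splitting, we can write $B=A*R$ with $A$ non-cyclic and $z$ not conjugate into a factor. Choose a maximal cyclic subgroup $\langle c\rangle\le A$ containing no syllable of $z$. Conjugating $R$ by $c^n$ again produces words of the above form. ∎

**Proposition 4.4.** *Let $B$ be a non-cyclic bottom group of a floor of $G_i$. Then $B$ and its incident edge groups satisfy the second or third alternative of (C2). In particular (C2) holds.*

*Proof.* Let $z$ generate an incident edge group, so that $z\in B\cap Q$ for a surface group $Q$. In the tree of $\mathrm{JSJ}(G_i,B)$, the group $B$ fixes a non-surface vertex, and $Q$ fixes a surface vertex by (J3). So $z$ fixes an edge.

Each automorphism of $B$ extends to $G$, and the extension preserves $G_i$. By (J2) and malnormality of $B$, the $\mathrm{Aut}(B)$-orbit of $z$ meets finitely many $B$-conjugacy classes. Now apply Lemma 4.3. If $B\not\cong F_2$, a free splitting of $B$ would be relative to the incident edge groups and would extend to $G_i$. So $B$ is one-ended. ∎

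**Proposition 4.5.** *If $G\not\cong\pi_1S_{2,0}$, condition (C1) holds.*

*Proof.* Let $\Sigma$ be a surface of $\Lambda_i$.

**Step 1. If $\Sigma'\subset\Sigma$ floor-retracts, a complementary component $Y$ with $\chi(Y)<0$ is a once-punctured torus.**

Let $B$ be the bottom group containing $\pi_1Y$, and let $z$ be a curve of $\partial Y\cap\partial\Sigma'$. The group $\pi_1Y$ splits freely relative to its other boundary curves, with $z$ hyperbolic, and this splitting extends to $B$. So $B=F(a,b)$ by Proposition 4.4.

Every boundary curve of $Y$ is conjugate into $\langle[a,b]\rangle$. For curves in $\partial\Sigma'$ this is Proposition 4.4. Curves in $\partial\Sigma$ fix edges of $\Lambda_i$, so (J2) and Lemmas 4.1 and 4.3 apply to them.

But $z$ is an interior curve of $\Sigma$, parallel to no other boundary curve of $Y$. So no power of $z$ is conjugate to a power of one of them. Hence $\partial Y=z$ and $\pi_1Y=B$, which gives $Y=S_{1,1}$.

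From now on let $\Sigma'$ be a proper subsurface which floor-retracts. By Step 1, some complementary component is an annulus, a Möbius band or a punctured torus disjoint from $\partial\Sigma$. It carries a free bottom group $D$, so $G=G_i$ by (C4).

**Step 2. If $\partial\Sigma\neq\emptyset$, then $\Sigma=\Sigma_0\#E$, where $E$ is a torus or a Klein bottle and $\pi_1\Sigma_0$ has a boundary map to $G$.**

Compose $\rho|_{\pi_1\Sigma}$ with the map to $G$ which kills $D$ and $\mathbb Z$ and is the inclusion on the other bottom groups. This gives a boundary map $q$. We claim that $q$ kills a two-sided non-separating curve.

Apply Lemma 2.2(a) to $\rho|_{\pi_1\Sigma}$. If one of the resulting curves is non-separating, the claim holds. Otherwise the groups of the pieces generate $\pi_1\Sigma$, so some piece maps non-trivially into a conjugate of $D$. This piece misses $\partial\Sigma$, and it caps off to a closed surface with infinite fundamental group. It therefore contains a two-sided non-separating curve, which $q$ kills.

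A neighbourhood of this curve and of a curve crossing it once is a one-holed torus or Klein bottle whose boundary is killed by $q$. This proves Step 2.

**Step 3. The possible surfaces.**

*Case $\chi(\Sigma)\le-3$ with $\partial\Sigma\ne\emptyset$.* Place $E$ in a collar of a boundary curve $\beta$ of $\Sigma_0$, symmetrically under the reflection of the collar: either as a tube joining the two halves, or as one crosscap in each half. The half $Y$ containing $\beta$ becomes $S_{0,3}$ or $N_{1,2}$, and its complement in $\Sigma$ is large. Reflect the other half onto $Y$, and use Step 2 on the rest of $\Sigma_0$. This gives a boundary map of the complement whose image contains $\pi_1Y$, a non-abelian subgroup of a bottom group. By Lemma 2.4 the complement floor-retracts, contradicting Step 1.

*Case $\chi(\Sigma)\le-3$ with $\Sigma$ closed.* Write $\Sigma=S_{2,0}\#\Sigma_1$, and view $S_{2,0}$ as the double of a pair of pants $Y$. The complement of $Y$ is large, and it maps onto $Y$ by crushing $\Sigma_1$ and reflecting. This again contradicts Step 1.

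*Case $\Sigma=S_{1,2}$.* Here $\Sigma_0$ is an annulus. So a pair of pants $Y$ containing $\partial\Sigma$ has group $\langle\beta,g\beta^{-1}g^{-1}\rangle$ for some $g\in G$, and the complementary punctured torus has boundary $[\beta,g]$. Send the generators of this torus to $\beta$ and $g$. The image contains $\pi_1Y$, so Lemma 2.4 contradicts Step 1.

*Case $\Sigma=N_{3,1}$ or $N_{4,0}$.* Here $\Sigma_0$ is a Möbius band, or a Klein bottle equipped with the trivial map. As $\Sigma_0$ is non-orientable, we may take $E$ to be a torus or a Klein bottle, as we please. Remove an annulus from the torus, or a Möbius band from the Klein bottle. What remains of $E$ maps onto the removed part. So in both cases the complement in $\Sigma$ has a boundary map killing the connected sum curve, and it floor-retracts by Lemma 2.4. By (C4), a one-sided curve and a two-sided curve lie in the same orbit. This is impossible, since automorphisms act on JSJ surfaces by homeomorphisms.

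*Case $\chi(\Sigma)=-1$.* Then $\Sigma=N_{3,0}$, and $\Sigma'=S_{1,1}$ is the complement of a Möbius band. Its boundary is non-zero in the integral homology of the band, so there is no boundary map.

*Case $\Sigma=N_{2,2}$.* If $\Sigma'$ is not the complement of one Möbius band, it is the planar complement of an annulus or of two Möbius bands. Its oriented boundary then contributes twice a generator to the integral homology of a cyclic bottom group, so there is no boundary map.

The only remaining surface is $S_{2,0}$, which is excluded. ∎

## 5. Structure of floors in the absence of these obstructions

In this section we assume (C1), (C2) and the assertion "$G=G_i$" of (C4). Each $G_i$ inherits these assumptions.

By (J3), Remark 2.3(ii) and (C1), each surface of a floor of $G_i$ is a surface of $\Lambda_i$, possibly with a Möbius band removed. Absorbing these bands, as in Remark 2.3(iii), gives a floor-retracting set and deletes only cyclic bottom groups. So every non-cyclic bottom group is a component as in (C2).

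**Lemma 5.1.** *Let $\Delta$ be a floor of $G$, and let $\Delta'$ be a floor of one of its bottom groups $H$. Then $\Delta$ can be refined at $H$ by $\Delta'$, and the result $\Delta''$ is a floor.*

*Proof.* By Lemma 2.5(a) we may assume that $H$ is not free. By Lemma 2.5(b) and our assumptions, an edge group $\langle z\rangle$ incident to $H$ lies in a one-ended component $B\le H$, and it is elliptic in all splittings of $B$ over maximal cyclic subgroups.

Suppose $z$ is not conjugate into a bottom group of $\Delta'$. Then it is a non-peripheral element of a surface group, or its axis determines an essential arc in a surface. Large surfaces carry pseudo-Anosov maps, so they are filled by their essential curves. Hence $z$ is hyperbolic in the splitting of $H$ dual to some essential curve. This splitting is over a maximal cyclic subgroup, and restricting it to $B$ gives a contradiction. So $\Delta''$ exists.

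The surfaces of $\Delta'$ clearly satisfy Definition 2.1 in $\Delta''$. Extend $\Delta'$ to a floor of $P(\Delta)*\mathbb Z$. Corollary 3.2 embeds $P(\Delta'')*F_2$ elementarily in some $P(\Delta)*\mathbb Z*F$, by a conjugation on each bottom group. For a surface of $\Delta$, the existence of a non-abelian boundary map is a first-order property of the conjugacy classes of its boundary elements. It holds in the larger group, hence in the smaller one. Lemma 2.2(c) concludes. ∎

**Lemma 5.2.** *Let $V,W$ floor-retract, and let $B_j\cong B'_j$, for $1\le j\le k$, be distinct components of $\Lambda-V$ and of $\Lambda-W$ respectively. Then $V$ and $W$ can be enlarged to floor-retracting sets, keeping these components, so that the remaining non-free components are isomorphic in pairs.*

*Proof.* Call a component *terminal* if it has only the trivial floor. By Lemma 5.1 for $G_i$, a non-trivial floor of a component enlarges $V$. This replaces the component by the bottom groups of that floor, up to cyclic ones, and leaves the other components unchanged.

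We may therefore assume that all components other than the $B_j$ and $B'_j$ are terminal. We can continue inside the $B_j$, copying each step to the $B'_j$ through the isomorphisms. By cancellation, it suffices to match the non-free components of $\Lambda_i-V$ and $\Lambda_i-W$ when all of them are terminal. We may assume that $\Lambda_i$ is not a closed surface, so that each component contains a non-surface vertex. Let $P_V$ and $P_W$ be the free products of the components.

First, the two sets induce the same partition of the non-surface vertices. If not, then up to symmetry some surface $\Sigma\in W$ is adjacent to two components of $\Lambda_i-W$ and lies in a component $B$ of $\Lambda_i-V$. Its boundary map to $P_W*\mathbb Z$ kills an essential curve, by Lemma 2.2(a). Compose it with
$$P_W*\mathbb Z\longrightarrow G_i\xrightarrow{\ \rho\ }P_V*\mathbb Z\longrightarrow B,$$
where the first map is the inclusion on each component and the last is the projection. By Lemma 2.4, $B$ is not terminal, a contradiction.

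Now let $B$ and $B'$ be corresponding components, with $B$ non-free and hence one-ended. They share an element $u\ne1$. Let $U'$ be the smallest free factor of $B'$ containing $u$. The pairs $(B,u)$ and $(U',u)$ are minimal. By Corollary 3.2, $u$ has the same type in $P_V*\mathbb Z$ and in $P_W*\mathbb Z$. Proposition 3.5 gives $B\cong U'$, and (C2) then gives $U'=B'$. ∎

## 6. The last obstruction to homogeneity: symmetries of components

**Proposition 6.1.** *If $G$ is homogeneous and $G\not\cong\pi_1S_{2,0}$, condition (C3) holds.*

*Proof.* By Section 4 we may apply Lemma 5.2. So we assume that the remaining non-free components are isomorphic in pairs.

Take the floors of the $G_i$ given by $V$, and join $B_1$ to each of $B_2,\dots,B_k$ by an edge with trivial group. Suppose the family meets $c$ factors. If each floor is shrunk to a point, these edges form $k-c\le t$ independent cycles. Add further trivial edges between bottom vertices until the shrunk graph is connected and has $t$ independent cycles. The fundamental group is then $G$.

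Collapsing the trivial edges gives a floor $\Delta$ of $G$. After replacing the $B_j$ by conjugates, $B_1*\dots*B_k$ is a free factor of one of its bottom groups. Construct $\Delta'$ from $W$ in the same way.

The map $\phi_1*\dots*\phi_k$ extends to an isomorphism $P(\Delta)*F\to P(\Delta')*F'$ for suitable non-trivial free groups $F,F'$. By Corollary 3.2, a generating tuple of $B_1*\dots*B_k$ and its image have the same type in $G$. Homogeneity provides the required automorphism. ∎

## 7. Full characterization of homogeneity

**Theorem 7.1.** *A torsion-free hyperbolic group $G=G_1*\dots*G_s*F_t$ is homogeneous if and only if it satisfies (C1)–(C4) or is isomorphic to $\pi_1S_{2,0}$.*

*Proof.* The cyclic case is clear, and necessity was proved in Sections 4 and 6. Assume (C1)–(C4), and let $u,u'$ be non-trivial tuples of the same type.

Among the floors of $G$ with $u$ in a bottom group $H$, choose one, $\Delta$, with as many surfaces as possible. This is possible by Lemma 2.5(a). Let $U$ be the smallest free factor of $H$ containing $u$. Then $(U,u)$ is minimal: a non-trivial floor of $U$ with $u$ in a bottom group would extend to $H$, and would refine $\Delta$ by Lemma 5.1.

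Define $\Delta',H',U'$ from $u'$ in the same way. By Corollary 3.2 and Proposition 3.5, there is an isomorphism $\phi:U\to U'$ with $\phi(u)=u'$. We extend it to $G$.

*Suppose $G$ is one-ended.* If $U$ is cyclic, then $H$ and $H'$ are free by (C2), and (C4) extends $\phi$. Otherwise $U=H$ and $U'=H'$ are components, and (C3) with $k=1$ extends $\phi$.

*Suppose $G$ is freely decomposable.* By (C2) and (C4), the factors of $H$ arising in Lemma 2.5(b) are one-ended components. So any Grushko decomposition of $H$ may be used in that lemma. Choose one extending a Grushko decomposition $U=B_1*\dots*B_k*F$. In the refined graph, $U$ is then the group of a connected subgraph with trivial edge groups, and the $B_j$ are distinct components of some $\Lambda-V$.

Add to this subgraph the floors of the $c$ factors $G_i$ that it meets, and let $\hat U$ be the group of the union. The rest of the graph is attached along trivial edges, so $\hat U$ is a free factor of $G$. Counting cycles as in Section 6 gives $k-c\le t$. Moreover, $\hat U$ is the fundamental group of a graph of groups $\Gamma$ whose vertices are $U$ and these $c$ factors, with one edge $B_j$ joining $U$ to the factor containing $B_j$.

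Define $B'_j,\hat U',\Gamma'$ in the same way. After renumbering, $\phi$ maps $B_j$ onto a $U'$-conjugate of $B'_j$. By (C3), some $\psi\in\mathrm{Aut}(G)$ agrees with $\phi$ up to conjugation on each $B_j$. It sends the factor containing $B_j$ to a conjugate of the factor containing $B'_j$, so $\Gamma$ and $\Gamma'$ have the same underlying graph.

Use $\phi$ on the vertex $U$, and $\psi$ followed by a conjugation on each other vertex. Since free factors are malnormal, these isomorphisms agree on edge groups up to conjugation within the vertex groups. They therefore define an isomorphism $\hat U\to\hat U'$ extending $\phi$. Isomorphic free factors have isomorphic complements, by uniqueness of Grushko decompositions, so $\phi$ extends to $G$.

*Finally, let $G=\pi_1S_{2,0}$.* By (J3), a bottom group of a non-trivial floor is carried by a punctured torus or a non-separating annulus. It is free, so it has no further floor, and $\phi:U\to U'$ is obtained as before. Now $U$ is $G$, a punctured torus group, or the group of a non-separating simple curve. Any isomorphism between two proper subgroups of these kinds is induced by a homeomorphism of the surface. So $\phi$ extends. ∎

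**Remark 7.2 (comparison with [DP]).**

(a) In [DP], a floor is defined by a retraction onto a free product of conjugates of the bottom groups which is non-abelian on surface groups. An extra factor $\mathbb Z$ is allowed when this product is cyclic. Such a retraction gives boundary maps.

Conversely, by Lemma 2.2(a), a boundary map can be conjugated independently on each piece, and boundary curves attached to distinct bottom groups lie in distinct pieces. So we can make it the identity on one boundary subgroup for each adjacent bottom group. It stays non-abelian; this is automatic if there are at least two such groups. Choosing the maximal tree among these edges makes $\rho$ the identity on all bottom groups. If $P(\Delta)$ is not cyclic, Theorem 3.1 lets us map the factor $\mathbb Z$ into $P(\Delta)$ without killing finitely many given commutators.

(b) The maximal cyclic JSJ decomposition used in [DP] has the same large surfaces as ours, and its components have the same groups. The third alternative of (C2) is the form in which [DP] use the requirement that a component be the JSJ decomposition of its group (compare [GL, Proposition 4.15]). By canonicity, isomorphisms of these decompositions amount to isomorphisms of groups.

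(c) The third condition of [DP] is the case $k=1$ of (C3), with the added hypothesis that the other non-free components match. By Lemma 5.2, this hypothesis can always be arranged.

(d) If $t=0$, or if no floor-retracting set disconnects a $\Lambda_i$, the families in (C3) have at most one member in each factor. Then (C3) follows from the case $k=1$. Condition (C4) is empty when there are no free bottom groups. For one-ended $G$ it also follows from the case $k=1$, unless both $\mathbb Z$ and $F_2$ occur as components or the exception in (C1) occurs.

Thus Theorem 7.1 departs from the statement of [DP] only for the genus two group, for the exception in (C1), and where the reductions in (d) do not apply.

**Verification of the examples.** The one-ended building blocks are obtained by gluing a copy $\Sigma$ of $N_{2,2}$, and they are hyperbolic by [BF]. The surface $\Sigma$ floor-retracts, and one-endedness follows from Lemma 2.5(b). At least three sheets meet along each gluing circle. So the JSJ decomposition consists of $\Sigma$, these circles, and the rigid groups or the punctured torus carrying $F(a,b)$.

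In Examples 1.1 and 1.2, no proper subsurface of $\Sigma$ floor-retracts. By Lemma 2.2(a), the two curves of $\partial\Sigma$ would lie in different pieces, each of positive genus, whereas a large proper subsurface is $N_{1,3}$ or $S_{0,4}$.

*Example 1.1.* The punctured torus does not floor-retract, because $c=[a,b]$ is non-zero in the abelianization of $\langle c,z,x,y\mid c^2z^4=x^2y^2\rangle$. So the only proper components are $F(a,b)$ and $\langle z\rangle$. Their automorphisms extend to $G$, since automorphisms of $F(a,b)$ preserve $[a,b]$ up to conjugacy and inversion, and a homeomorphism of $\Sigma$ can reverse either boundary curve while fixing the other. Hence the conditions of [DP] hold.

By Corollary 3.2, $a$ and $z$ both have the type of a basis element of $F_4$. But $z$ fixes a cyclic vertex of the JSJ tree and $a$ does not, so they lie in different orbits.

*Example 1.2.* The components are copies of $M_1$, $M_2$ and $L$. Every isomorphism between two of them extends, because $\mathrm{Out}(M_i)=1$. So $L*L$ satisfies (C1)–(C4). In $L*L*\mathbb Z$, take $(M_1,M_2)$ once from the same copy of $L$ and once from different copies. No automorphism matches these two families, so (C3) fails.

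*Example 1.3.* The complement of a Möbius band in $\Sigma$ is the connected sum of an annulus and a Möbius band. Map the annulus to $\langle m\rangle$ and the band to the removed band. By Lemma 2.4 this complement floor-retracts.

The last case in the proof of Proposition 4.5 gives (C1). Conditions (C2) and (C3) are clear, since the only components are $M$ and $G$. All oriented one-sided simple curves of $N_{2,2}$ are equivalent under homeomorphisms fixing the boundary, so (C4) holds. The group is therefore homogeneous.
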